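\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}

\title[Submanifolds with small limit sets]{Mean curvature estimates for submanifolds with small conical limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a Cartan-Hadamard manifold with $-B\leq\Sec_N\leq-A<0$. A stochastically complete submanifold $\Sigma^m$ of $N\times L^\ell$ lying in a horocylinder is known to satisfy $\sup|\bH|\geq\frac{m-\ell}{m}\sqrt A$. For $m-\ell\geq2$ we obtain the same estimate assuming only that the conical limit set of $\Sigma$ in $\partial N$ has Hausdorff dimension at most $(m-\ell-2)/2$. This threshold is optimal. Above it we prove an explicit estimate which is sharp exactly at integer dimensions. For hypersurfaces of hyperbolic space we characterize the sets at infinity that force the horocylinder estimate.
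\end{abstract}

\maketitle

\section{Introduction}

A submanifold that is confined to a small region of the ambient space is expected to be curved. Jorge and Xavier \cite{JX} bounded from below the supremum of the mean curvature of a complete submanifold of a normal ball, assuming that its scalar curvature is bounded below. Pigola, Rigoli and Setti \cite{PRS-PAMS}, \cite{PRS-Memoirs} showed that stochastic completeness is enough, and Al\'ias, Bessa and Dajczer \cite{ABD} treated cylinders over balls.

Bessa, de Lira, Pigola and Setti \cite[Theorem 1.1]{BLPS} passed from balls to horoballs. Let $N$ be a Cartan-Hadamard manifold with $-B\leq\Sec_N\leq-A<0$, let $L$ be any Riemannian manifold of dimension $\ell\geq0$, and let
\[
f=(f_N,f_L):\Sigma^m\to N\times L,\qquad k:=m-\ell\geq1,
\]
be an isometric immersion with mean curvature vector $\bH$. They proved that if $\Sigma$ is stochastically complete and $f_N(\Sigma)$ lies in a horoball, then
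\begin{equation}\label{horo}
\sup_\Sigma|\bH|\geq\frac{m-\ell}{m}\sqrt A.
\end{equation}
Bessa, de Lira and Medeiros \cite{BLM} obtained estimates of this type on one side of more general barrier hypersurfaces, using only upper curvature bounds.

A horoball has a single point at infinity. Our first theorem determines how large, in dimension, the set of points at infinity may be before \eqref{horo} fails. The \emph{limit set} $\Lambda(f)$ is the set of accumulation points of $f_N(\Sigma)$ in the ideal boundary $\partial N$. The \emph{conical limit set} $\Lambda_c(f)\subset\Lambda(f)$ consists of the limits of those divergent sequences in $f_N(\Sigma)$ that stay at bounded distance from a geodesic ray. Hausdorff measures $\mathcal H^\alpha$ and dimension $\dim_H$ on $\partial N$ refer to the visual metric $e^{-\sqrt A(\xi|\xi')_o}$, where $(\cdot|\cdot)_o$ is the Gromov product. In constant curvature $-A$ this is half the chordal metric of the unit sphere.

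\begin{thm}\label{th_main}
Let $N$ be a Cartan-Hadamard manifold with $-B\leq\Sec_N\leq-A<0$, and let $f:\Sigma^m\to N\times L^\ell$ be an isometric immersion of a stochastically complete manifold, with $k=m-\ell\geq1$.
\begin{itemize}
\item[(a)] If $\Lambda_c(f)$ has at most one point, or if $k\geq2$ and
\[
\dim_H\Lambda_c(f)\leq\frac{k-2}{2},
\]
then \eqref{horo} holds.
\item[(b)] If $k\geq2$, $\frac{k-2}{2}<\alpha\leq k-1$ and $\dim_H\Lambda_c(f)\leq\alpha$, then
\begin{equation}\label{main}
\sup_\Sigma|\bH|\geq\frac2m\sqrt{(\alpha+1)(k-1-\alpha)}\,\sqrt A.
\end{equation}
The inequality is strict if $\mathcal H^\alpha(\Lambda_c(f))=0$.
\item[(c)] The constant in {\rm(b)} is optimal if and only if $\alpha$ is an integer. For integer $\alpha$, equality occurs with $N$ a hyperbolic space. For all other $\alpha$ one can add $\varepsilon\sqrt A$ to the right side of \eqref{main}, where $\varepsilon=\varepsilon(m,\ell,\alpha,B/A)>0$.
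\end{itemize}
\end{thm}

Part (a) contains the theorem of \cite{BLPS}. The immersion need not be proper, its codimension is arbitrary, and nothing is assumed about non-conical limit points. We do not determine the best constant for non-integer $\alpha$ in (b).

The second theorem shows that the threshold $(k-2)/2$ cannot be raised. In the model case it identifies all the sets that can replace the centre of the horoball. A nonempty compact set $F\subset\partial N$ is \emph{Ahlfors $\alpha$-regular} if it carries a probability measure for which the balls of radius $\epsilon\leq1$ centred in $F$ have measure comparable to $\epsilon^\alpha$.

\begin{thm}\label{th_char}
Let $k\geq2$, $\ell\geq0$, $m=k+\ell$, and let $E$ be any subset of $\partial\mathbb H^{k+1}$. The following are equivalent.
\begin{itemize}
\item[(i)] Every isometric immersion $f:\Sigma^m\to\mathbb H^{k+1}\times\mathbb R^\ell$ of a stochastically complete manifold with $\Lambda_c(f)\subset E$ satisfies $\sup_\Sigma|\bH|\geq k/m$.
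\item[(ii)] $E$ contains no Ahlfors $\alpha$-regular set with $\alpha>(k-2)/2$.
\end{itemize}
The implication {\rm(ii)}$\Rightarrow${\rm(i)} remains true with any Cartan-Hadamard manifold $N$ satisfying $-B\leq\Sec_N\leq-1$ in place of $\mathbb H^{k+1}$, and any $L^\ell$ in place of $\mathbb R^\ell$.
\end{thm}

The lower curvature bound cannot be omitted from Theorem \ref{th_main}. Without it there are stochastically complete minimal hypersurfaces with a single limit point, as we show at the end of the paper. It can be omitted when smallness is expressed by a covering with horoballs.

\begin{thm}\label{th_union}
Let $N$ be a Cartan-Hadamard manifold with $\Sec_N\leq-A<0$, and let $f:\Sigma^m\to N\times L^\ell$ be an isometric immersion of a stochastically complete manifold, with $k=m-\ell\geq2$. Let $\frac{k-2}2\leq\alpha\leq k-1$ and $o\in N$. Suppose that $f_N(\Sigma)$ is covered by at most countably many horoballs $\mathcal B_i$ such that
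\[
\sum_i e^{-p\sqrt A\,\dist(o,\mathcal B_i)}<\infty\quad\text{for every }p>\alpha.
\]
Then \eqref{main} holds. For $\alpha=(k-2)/2$ this is \eqref{horo}.
\end{thm}

Several earlier results are related to ours. Do Carmo, Gomes and Thorbergsson \cite{CGT} found restrictions on the asymptotic boundary of hypersurfaces of hyperbolic space with constant mean curvature less than one. For minimal submanifolds, the exponent $k-1$ is that of Anderson's monotonicity formula \cite{An}; see \cite{CMW}, \cite{FL} for its relation to critical exponents of discrete groups. The number $(k-2)/2$ is the threshold of Schoen and Yau \cite{SY} and Nayatani \cite{Na} for the sign of the scalar curvature of conformally flat manifolds, and the hypersurfaces built for Theorem \ref{th_char} are an extrinsic version of Nayatani's metrics. Hausdorff measure conditions at infinity were used for linear and semilinear equations on domains of $N$ by Bonorino and Klaser \cite{BK} and by Cavalcante, Espinar and Mar\'in \cite{CEM}.

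As in \cite{BLPS}, we start from the Hessian comparison for Busemann functions. We apply it to their negative exponentials, and in this way control the point of $\partial N$ to which the Brownian motion of $\Sigma$ converges. For the Brownian motion of $N$ itself, the law of this point was studied in \cite{Su}, \cite{KL}, \cite{BH}.

\section{Busemann functions and Brownian motion}

From now on we rescale so that $A=1$. Thus $\Sec_N\leq-1$, and the bound $\Sec_N\geq-B$ will be mentioned when it is needed.

We use the following facts, see \cite[Chapter III.H]{BrH} and \cite{NS}. The Gromov product
\[
(y|y')_o=\tfrac12\{d_N(o,y)+d_N(o,y')-d_N(y,y')\}
\]
extends continuously to $\overline N=N\cup\partial N$. By the strong hyperbolicity of CAT$(-1)$ spaces \cite{NS}, the function $d_o=e^{-(\cdot|\cdot)_o}$ satisfies the triangle inequality on $\overline N$. A sequence with $d_o(y_i,y_j)\to0$ converges to a point of $\partial N$. The Busemann function of $\xi\in\partial N$ vanishing at $o$ is
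\[
b_\xi(y)=d_N(o,y)-2(y|\xi)_o.
\]
We have $(y|w)_o+(o|w)_y=d_N(o,y)$ for $w\in\overline N$, and $(o|\xi)_y$ differs by at most a universal constant from the distance between $y$ and the ray $[o,\xi)$. Hence $\xi\in\Lambda_c(f)$ if and only if $(o|\xi)_{y_j}$ is bounded along some divergent sequence $y_j\in f_N(\Sigma)$. Finally, dividing $d_o(y,\xi)\leq d_o(y',\xi)+d_o(y,y')$ by $d_o(y,\xi)d_o(y',\xi)$ gives, for $y,y'\in N$,
\begin{equation}\label{step}
e^{(y'|\xi)_o}-e^{(y|\xi)_o}\leq e^{\{d_N(y,y')-b_\xi(y)-b_\xi(y')\}/2}\leq e^{-b_\xi(y)}e^{d_N(y,y')}.
\end{equation}

Functions and tensors on $N$ are pulled back to $N\times L$ and to $\Sigma$ without change of notation. The symbols $\bar\nabla$ and $\Hess$ refer to $N$, while $\nabla$ and $\Delta$ refer to $\Sigma$. Components tangent and normal to $\Sigma$ in $N\times L$ are marked by $\top$ and $\perp$. With $\bh=m\bH$ we have
\begin{equation}\label{comp}
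\Delta\varphi=\tr_\Sigma\Hess\varphi+\langle\bh,\bar\nabla\varphi\rangle,\qquad k\leq\tr_\Sigma g_N\leq m.
\end{equation}
Busemann functions are of class $C^2$, \cite{HH}. We put $n_\xi=\bar\nabla b_\xi$ and define $\mathcal E_\xi$ by
\[
\Hess b_\xi=g_N-db_\xi\otimes db_\xi+\mathcal E_\xi.
\]
If $\Sec_N\geq-B$, then $\mathcal E_\xi\leq\sqrt B\,g_N$ by \cite[Lemma 2.3]{BLPS}.

\begin{lem}[Laplacian comparison]\label{lemma_lap}
We have $\mathcal E_\xi\geq0$. Suppose that $|\bh|\leq\kappa$, let $p>0$, and set
\[
\lambda(p)=k-(p+1)-\frac{\kappa^2}{4(p+1)}.
\]
Then
\begin{multline}\label{square}
\Delta b_\xi-p|\nabla b_\xi|^2\geq\lambda(p)+\tr_\Sigma\mathcal E_\xi\\
+(p+1)\Bigl|n_\xi^\perp+\frac{\bh}{2(p+1)}\Bigr|^2+\frac{\kappa^2-|\bh|^2}{4(p+1)}.
\end{multline}
Moreover,
\begin{equation}\label{exp}
\Delta e^{-pb_\xi}\leq-p\lambda(p)\,e^{-pb_\xi},\qquad\Delta e^{b_\xi}\geq(k-\kappa)\,e^{b_\xi}.
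\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ be the ray from $o$ to $\xi$. By Hessian comparison, the functions $2e^{-t}\cosh d_N(\gamma(t),\cdot)$ satisfy $\varphi''\geq\varphi$ along unit speed geodesics. They converge locally uniformly to $e^{b_\xi}$, which therefore satisfies the same inequality. Since $\Hess e^{b_\xi}=e^{b_\xi}(g_N+\mathcal E_\xi)$, this gives $\mathcal E_\xi\geq0$ and, by \eqref{comp}, the second inequality in \eqref{exp}. Next, $|\nabla b_\xi|^2=1-|n_\xi^\perp|^2$, so
\[
\Delta b_\xi-p|\nabla b_\xi|^2\geq k+\tr_\Sigma\mathcal E_\xi-(p+1)(1-|n_\xi^\perp|^2)+\langle\bh,n_\xi^\perp\rangle.
\]
Completing the square yields \eqref{square}, and with it the first inequality in \eqref{exp}.
\end{proof}

For the rest of this section $\Sigma$ is stochastically complete, $\Sec_N\geq-B$, and $\kappa$ is a number with $|\bh|\leq\kappa<k$. When $k\geq2$ we set
\begin{equation}\label{s}
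s=s(\kappa)=\frac{k-2+\sqrt{k^2-\kappa^2}}2\in\Bigl(\frac{k-2}2,\,k-1\Bigr].
\end{equation}
This is a strictly decreasing function of $\kappa$, with inverse $\kappa=2\sqrt{(s+1)(k-1-s)}$. We have $\lambda(s)=0$, and $\lambda(p)>0$ for $\frac{k-2}2<p<s$. The letters $c,C$ denote positive constants depending only on $m,\ell,B,\kappa$. They can be chosen uniformly for $\kappa$ in compact subsets of $[0,k)$.

Let $X_t$ be the diffusion on $\Sigma$ generated by $\Delta$ and started at $x$. It is defined for all $t\geq0$. Put
\[
Y_t=f_N(X_t),\quad o=f_N(x),\quad r=d_N(o,\cdot),\quad\delta_j=\sup_{j\leq t\leq j+1}d_N(Y_j,Y_t).
\]
By \eqref{exp} and It\^o's formula, $e^{p\lambda(p)t-pb_\xi(Y_t)}$ is a positive local supermartingale, hence a supermartingale. Therefore, for $k\geq2$,
\begin{equation}\label{super}
\EE_x e^{-pb_\xi(Y_t)}\leq e^{-p\lambda(p)t},\qquad\PP_x\bigl(b_\xi(Y_t)\leq-R\text{ for some }t\bigr)\leq e^{-sR}.
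\end{equation}
These two inequalities do not use the lower curvature bound. That bound allows us to pass from horoballs to full neighbourhoods of $\xi$ with no loss in the exponent.

\begin{lem}[hitting estimates]\label{lemma_hit}
For every $x\in\Sigma$ and $q\geq1$ we have $\EE_xe^{q\delta_0}\leq C(q)$. If $k\geq2$, then
\begin{equation}\label{hit}
\PP_x\Bigl(\sup_{t\geq0}\,(Y_t|w)_o\geq R\Bigr)\leq Ce^{-sR}\qquad(w\in\overline N,\ R\geq0).
\end{equation}
Moreover, for $k\geq2$, almost surely $\liminf_j r(Y_j)/j>0$ and $Y_t$ converges to a point $Y_\infty\in\Lambda_c(f)$.
\end{lem}

\begin{proof}
By Hessian comparison and \eqref{comp}, $\varphi=\cosh^{q+1}r$ satisfies $\Delta\varphi\leq C(q)\varphi$. Hence $e^{-C(q)t}\varphi(Y_t)$ is a supermartingale, and $\PP_x(\delta_0\geq R)\leq e^{C(q)}(\cosh R)^{-q-1}$. The first assertion follows.

The product $(y|w)_o$ does not decrease as $w$ moves out along a ray from $o$. So it suffices to prove \eqref{hit} for $w=\xi\in\partial N$. Put $z=e^{-b_\xi}$ and $q=s+1$, and let $p$ be the midpoint of $(\frac{k-2}2,s)$. For integers $i\geq0$ let $\tau_i$ be the first time that $z(Y_t)=e^i$. Then $\tau_0=0$, and $\PP_x(\tau_i<\infty)\leq e^{-si}$ by \eqref{super}. Consider the sum over integers
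\[
S_0=\sum_{0\leq j<\tau_1}z(Y_j)e^{\delta_j}.
\]
Before time $\tau_1$ we have $z^q\leq e^qz^p$. Minkowski's inequality, the Markov property and \eqref{super} give
\[
\|S_0\|_{L^q}\leq C\sum_{j\geq0}\bigl(\EE_xz(Y_j)^p\bigr)^{1/q}\leq C.
\]
If $\tau_i<\infty$, let $S_i$ be the same sum for the process restarted at $\tau_i$, with $e^{-i}z$ in place of $z$. Otherwise let $S_i=0$. By the strong Markov property, $\|S_i\|_{L^q}\leq Ce^{-si/q}$. Divide each interval $[\tau_i,\tau_{i+1})$ into unit steps, the last one possibly shorter, and apply \eqref{step} to each step. This gives
\[
G:=\sup_{t\geq0}e^{(Y_t|\xi)_o}\leq1+\sum_{i\geq0}e^iS_i.
\]
Since $q>s$, for every integer $I\geq1$ we obtain
\begin{align*}
\PP_x(G>1+e^I)&\leq\PP_x(\tau_I<\infty)+e^{-qI}\Bigl\|\sum_{i<I}e^iS_i\Bigr\|_{L^q}^q\\
&\leq e^{-sI}+Ce^{-qI}\Bigl(\sum_{i<I}e^{i(1-s/q)}\Bigr)^q\leq Ce^{-sI}.
\end{align*}
This proves \eqref{hit}.

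Since $b_\xi\leq r$, we have $\EE_xe^{-pr(Y_j)}\leq e^{-p\lambda(p)j}$. By the Borel-Cantelli lemma, almost surely
\begin{equation}\label{BC}
r(Y_j)\geq\tfrac12\lambda(p)j\quad\text{and}\quad\delta_j\leq2\log j\qquad\text{for large }j.
\end{equation}
For $j\leq t\leq j+1$ we have $d_o(Y_j,Y_t)\leq e^{\delta_j-r(Y_j)}$, which is summable in $j$. Thus $Y_t$ converges to some $Y_\infty\in\partial N$. Applying \eqref{hit} with $w=o$ to the process restarted at time $j$, we get
\begin{equation}\label{track}
\PP_x\bigl((o|Y_\infty)_{Y_j}\geq R\bigr)\leq Ce^{-sR}.
\end{equation}
By Fatou's lemma, $\PP_x(\liminf_j(o|Y_\infty)_{Y_j}>R)\leq Ce^{-sR}$. So this lower limit is almost surely finite, and $Y_\infty\in\Lambda_c(f)$.
\end{proof}

The next lemma is needed only for Theorem \ref{th_main}(c). Its proof shows that near equality in \eqref{square} forces a certain endomorphism of trace close to $s+1$ to be nearly a projection. The averages of $n_\xi$ and $n_\xi\otimes n_\xi$ that appear are those of the barycentre method \cite{BCG}.

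\begin{lem}[integrality]\label{lemma_gap}
Let $k\geq2$, let $\mu$ be a probability measure on $\partial N$, and let $u=\int e^{-sb_\xi}\,d\mu(\xi)$, where $b_\xi(o)=0$. Then
\[
\EE_x\log u(Y_1)\leq-c\,\dist(s,\ZZ)^{10}.
\]
\end{lem}

\begin{proof}
Since $|\log u(Y_1)|\leq s\delta_0$, by weak approximation and dominated convergence we may suppose that $\mu$ has finite support. Put $a=s+1$ and $\beta=\kappa^2/(4a^2)\leq\kappa^2/k^2<1$. At $y\in N$ define the probability measure $d\mu_y=u(y)^{-1}e^{-sb_\xi(y)}d\mu$, and
\begin{equation}\label{VQ}
V=\int n_\xi\,d\mu_y,\qquad v_\xi=n_\xi-V,\qquad Q=\int v_\xi\otimes v_\xi\,d\mu_y.
\end{equation}
We regard $Q$ as a non-negative endomorphism; its trace is $1-|V|^2$. Set also
\[
\phi_\xi=\langle V,n_\xi\rangle,\qquad Z_\xi=(1-\phi_\xi)(n_\xi+V)-aQn_\xi.
\]
All these fields and their first covariant derivatives are bounded by $C$. On $\Sigma$ we have
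\[
\mathcal D:=-\Delta\log u=s^2|V^\top|^2+s\int\bigl(\Delta b_\xi-s|\nabla b_\xi|^2\bigr)\,d\mu_y.
\]
By \eqref{square} with $p=s$, each of the non-negative quantities
\[
|V^\top|^2,\qquad\int\tr_\Sigma\mathcal E_\xi\,d\mu_y,\qquad\int\Bigl|n_\xi^\perp+\frac{\bh}{2a}\Bigr|^2d\mu_y,\qquad\beta-\Bigl|\frac{\bh}{2a}\Bigr|^2
\]
is at most $C\mathcal D$. By Jensen's inequality, so is $|V^\perp+\bh/(2a)|^2$. Hence
\begin{equation}\label{defect}
|V^\top|^2+\int\bigl\{\tr_\Sigma\mathcal E_\xi+|v_\xi^\perp|^2+(\phi_\xi-\beta)^2\bigr\}\,d\mu_y\leq C\mathcal D.
\end{equation}

\emph{Step 1.} We claim that at each point of $\Sigma$
\begin{equation}\label{algebra}
\dist(s,\ZZ)^2\leq C\epsilon^2,\qquad\text{where }\ \epsilon^2=\mathcal D+\int|Z_\xi^\top|^2\,d\mu_y.
\end{equation}
Write $\approx$ for equality up to an error at most $C\epsilon$ in $L^2(\mu_y)$. By \eqref{defect}, $|V|^2=\int\phi_\xi\,d\mu_y\approx\beta$. Thus $\langle v_\xi,V\rangle=\phi_\xi-|V|^2\approx0$, and so $QV\approx0$. Since $v_\xi^\perp\approx0$, also $(Qv_\xi)^\perp\approx0$. It follows that
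\[
(1-\beta)v_\xi-aQv_\xi\approx Z_\xi^\top\approx0.
\]
The squared $L^2$ norm of the left side is $\tr\{Q(1-\beta-aQ)^2\}$. Hence the eigenvalues $p_i\geq0$ of $aQ/(1-\beta)$ satisfy
\[
\sum p_i(1-p_i)^2\leq C\epsilon^2,\qquad\sum p_i=a\,\frac{1-|V|^2}{1-\beta}\approx a,\qquad\sum p_i\leq C.
\]
Since $\dist(p_i,\ZZ)\leq2p_i|1-p_i|$, the Cauchy-Schwarz inequality gives $\dist(a,\ZZ)\leq C\epsilon$, as claimed.

\emph{Step 2.} We expand $\phi_\xi$ on the ball $B_N(\rho)$ about $o$, where $0<\rho\leq\rho_0$ and $\rho_0\leq1$ is a small constant. To avoid derivatives of the curvature we use the almost linear functions of Jost and Karcher \cite{JK}. For a unit vector $w\in T_oN$ put
\[
l_w=\frac1{4\rho}\bigl\{d_N(\exp_o(-\rho w),\cdot)^2-d_N(\exp_o(\rho w),\cdot)^2\bigr\},
\]
and let $l_{tw}=tl_w$ for $t\geq0$. Then $l_w(o)=0$ and $\bar\nabla l_w(o)=w$. By Hessian comparison, $|\Hess l_w|\leq C\rho|w|$ on $B_N(2\rho)$, in operator norm. For a large enough constant $C_1$, the function
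\[
R_\xi=e^{b_\xi}-1-l_{n_\xi(o)}-\tfrac12(1-C_1\rho)r^2
\]
therefore satisfies
\[
0\leq\Hess R_\xi\leq C(\mathcal E_\xi+\rho g_N)\leq C_2\,g_N\quad\text{on }B_N(2\rho).
\]
It vanishes at $o$ together with its gradient. So $R_\xi\geq0$ on $B_N(2\rho)$, and $|\bar\nabla R_\xi|\leq C_2\rho$ on $B_N(\rho)$. Taylor's formula at time $1$ along the geodesic with initial velocity $-\bar\nabla R_\xi/C_2$ gives the first inequality below, and \eqref{comp} gives the second:
\begin{equation}\label{R}
|\bar\nabla R_\xi|^2\leq2C_2R_\xi,\qquad|\Delta R_\xi|\leq C(\tr_\Sigma\mathcal E_\xi+\rho)\qquad\text{over }B_N(\rho).
\end{equation}

Let $y=\exp_o\by\in B_N(\rho)$, and identify $T_yN$ with $T_oN$ by radial parallel transport. Put $\bar R=\int R_\xi\,d\mu$. We have $b_\xi(y)=\langle n_\xi(o),\by\rangle+O(\rho^2)$, and differentiating the definition of $R_\xi$ gives
\[
e^{b_\xi(y)}n_\xi(y)=n_\xi(o)+\by+O\bigl(\rho^2+R_\xi(y)^{1/2}\bigr).
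\]
With $n_\xi,v_\xi,V,Q,Z_\xi$ on the right evaluated at $o$, we obtain in turn
\begin{align*}
n_\xi(y)&=n_\xi+\by-\langle n_\xi,\by\rangle n_\xi+O\bigl(\rho^2+R_\xi(y)^{1/2}\bigr),\\
d\mu_y/d\mu&=1-s\langle v_\xi,\by\rangle+O(\rho^2),\\
V(y)&=V+\by-\langle V,\by\rangle V-aQ\by+O\bigl(\rho^2+\bar R(y)^{1/2}\bigr),\\
\phi_\xi(y)&=\phi_\xi(o)+\langle Z_\xi,\by\rangle+O\bigl(\rho^2+R_\xi(y)^{1/2}+\bar R(y)^{1/2}\bigr).
\end{align*}
Define $\psi_\xi=\phi_\xi(o)-\beta+l_{Z_\xi(o)}$. Then $\psi_\xi$ equals $\phi_\xi-\beta$ up to an error of the last kind, and $\bar\nabla\psi_\xi(y)=Z_\xi(y)+O(\rho)$. The measures $\mu_y$ and $\mu$ are comparable. So \eqref{defect} and \eqref{algebra} give, on $f_N^{-1}(B_N(\rho))$,
\begin{align}
\int\psi_\xi^2\,d\mu&\leq C(\mathcal D+\bar R+\rho^4),\label{psi1}\\
\dist(s,\ZZ)^2&\leq C\Bigl(\mathcal D+\int|\nabla\psi_\xi|^2\,d\mu+\rho^2\Bigr).\label{psi2}
\end{align}

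\emph{Step 3.} We average along the Brownian path. By Dynkin's formula,
\[
\Gamma:=-\EE_x\log u(Y_1)=\EE_x\int_0^1\mathcal D(X_t)\,dt\geq0.
\]
Here and below the formula applies because the gradients and Laplacians involved are bounded. Suppose that $\Gamma\leq\rho^5$. Let $\chi=1-(t+r^2)/\rho^2$, and let $T\leq\rho^2$ be the first time that $\chi(t,Y_t)=0$. For a function $F_\xi(t,x)$ write
\[
[F]=\rho^{-2}\,\EE_x\int_0^T\!\!\int F_\xi(t,X_t)\,d\mu(\xi)\,dt.
\]
Then $[1]\leq1$ and $[\mathcal D]\leq\rho^3$. By \eqref{R} and \eqref{defect},
\[
\EE_x\bar R(Y_{t\wedge T})\leq\rho^2\,[\,|\Delta R|\,]\leq C\rho^3\quad\text{for all }t.
\]
Integrating over $0\leq t\leq\rho^2$ gives $[R]\leq C\rho^3$. Hence $[\psi^2]\leq C\rho^3$ by \eqref{psi1}.

Let $\mathcal L=\partial_t+\Delta$. Before time $T$ we have $0\leq\chi\leq1$, $|\nabla\chi|\leq2/\rho$, $|\mathcal L\chi|\leq C\rho^{-2}$ and $|\Delta\psi_\xi|\leq C$. Therefore
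\[
\mathcal L(\chi^2\psi_\xi^2)\geq\chi^2|\nabla\psi_\xi|^2-C|\psi_\xi|-C\rho^{-2}\psi_\xi^2,\qquad\mathcal L(\chi^3)\geq-C\rho^{-2}\chi^2.
\]
Dynkin's formula gives $[\mathcal L(\chi^2\psi^2)]\leq0$ and $[\mathcal L(\chi^3)]=-\rho^{-2}$. It follows that
\[
[\chi^2|\nabla\psi|^2]\leq C\rho,\qquad[\chi^2]\geq c.
\]
Multiplying \eqref{psi2} by $\chi^2$ and averaging, we find $\dist(s,\ZZ)^2\leq C\rho$. If $\Gamma<\rho_0^5$, the lemma follows by letting $\rho$ decrease to $\Gamma^{1/5}$. If $\Gamma\geq\rho_0^5$, it holds with $c=\rho_0^5$.
\end{proof}

\section{Proof of the main theorems}

We first turn the preceding estimates into lower bounds for the conical limit set. The proof of (ii) below adapts the tree construction of Bishop and Jones \cite{BJ}.

\begin{prop}\label{prop_dim}
Suppose that $-B\leq\Sec_N\leq-1$, that $\Sigma$ is stochastically complete, that $k\geq2$, and that $m|\bH|\leq\kappa<k$. Let $s$ be given by \eqref{s}. Then
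\begin{itemize}
\item[(i)] $\mathcal H^s(\Lambda_c(f))>0$;
\item[(ii)] $\Lambda_c(f)$ contains an Ahlfors $\alpha$-regular set for every $0<\alpha<s$;
\item[(iii)] $\dim_H\Lambda_c(f)\geq s+c\,\dist(s,\ZZ)^{10}$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $x\in\Sigma$ and $o=f_N(x)$. Let $\omega$ be the law of $Y_\infty$, and let $D(\xi,\epsilon)$ denote the balls of $(\partial N,d_o)$.

(i) By Lemma \ref{lemma_hit}, $\omega(\Lambda_c(f))=1$ and $\omega(D(\xi,\epsilon))\leq C\epsilon^s$ for all $\xi$ and $\epsilon$. The mass distribution principle gives (i).

(ii) Choose $R$ so that the right side of \eqref{hit} is at most $1/2$, and define $W$ by $e^{W/2}=5e^R$. Then choose $T\geq\log2$ so that $M=e^{\alpha T}$ is an integer and $Me^{-s(T-W)}<1/2$.

Let $y\in f_N(\Sigma)$ satisfy $r(y)=jT$. Call $y'\in f_N(\Sigma)$ admissible if $r(y')=(j+1)T$ and $(o|y')_y\leq R$. By Lemma \ref{lemma_hit}, the process started at a preimage of $y$ visits an admissible point with probability at least $1/2$. A ball of radius $W$ about an admissible point lies in a horoball $\{b\leq W-T\}$, where $b$ is a Busemann function vanishing at $y$. By \eqref{super}, it is visited with probability at most $e^{-s(T-W)}$. So $M$ such balls cannot cover the admissible points. We can therefore choose $M$ admissible points at mutual distances at least $W$, which we call the children of $y$.

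Starting from $o$, this produces an $M$-ary tree. Distinct children $y',y''$ of a vertex $y$ of level $j$ satisfy
\[
d_o(y,y')\leq e^{R-jT},\qquad d_o(y',y'')\geq5e^{R-(j+1)T}.
\]
Thus each infinite branch $(y_j)$ converges to a point $\xi\in\partial N$ with $d_o(y_j,\xi)\leq2e^{R-jT}$. Equivalently, $(o|\xi)_{y_j}\leq R+\log2$, so $\xi\in\Lambda_c(f)$. If the last common vertex of two branches has level $j$, their limits satisfy
\[
e^{R-(j+1)T}\leq d_o(\xi,\xi')\leq4e^{R-jT}.
\]
Hence the set of limits is bi-Lipschitz equivalent to $\{1,\dots,M\}^{\mathbb N}$ with the metric $e^{-jT}$. This space is Ahlfors $\alpha$-regular for the uniform product measure.

(iii) Let $s'=s+\varepsilon$ with $\varepsilon\geq0$, and let $U=\int e^{-s'b_\xi}\,d\omega(\xi)$. In terms of the probability measure $d\mu_j=U(Y_j)^{-1}e^{-s'b_\xi(Y_j)}d\omega$ we have
\[
\log U(Y_{j+1})-\log U(Y_j)\leq\log\int e^{-s\{b_\xi(Y_{j+1})-b_\xi(Y_j)\}}\,d\mu_j+\varepsilon\delta_j.
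\]
By the Markov property and Lemmas \ref{lemma_hit} and \ref{lemma_gap}, the expectation of the right side given the past up to time $j$ is at most $-c\,\dist(s,\ZZ)^{10}+C\varepsilon$. Choose $\varepsilon$ so that this bound is zero. The increments of $\log U(Y_j)$ are at most $s'\delta_j$ in absolute value, so they are bounded in $L^2$. The strong law for martingale differences gives
\[
\limsup_{j\to\infty}\frac1j\log U(Y_j)\leq0\quad\text{almost surely}.
\]

Write $r_j=r(Y_j)$. By \eqref{BC}, \eqref{track} and the Borel-Cantelli lemma, almost surely $j=O(r_j)$, $r_{j+1}/r_j\to1$, and $(Y_j|Y_\infty)_o=r_j-O(\log j)$. For $\xi\in D(Y_\infty,e^{-r_j})$, the triangle inequality for $d_o$ then gives $-b_\xi(Y_j)=2(Y_j|\xi)_o-r_j\geq r_j-O(\log j)$. Consequently,
\[
\omega\bigl(D(Y_\infty,e^{-r_j})\bigr)\leq U(Y_j)\,e^{-s'r_j+O(\log j)}\leq e^{-s'r_j+o(r_j)}.
\]
Since $r_{j+1}/r_j\to1$, the lower local dimension of $\omega$ is at least $s'$ at $\omega$-almost every point. As $\omega(\Lambda_c(f))=1$, we conclude that $\dim_H\Lambda_c(f)\geq s'$.
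\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
(a) Suppose that $\kappa=m\sup|\bH|<k$. If $k\geq2$, Proposition \ref{prop_dim} gives $\dim_H\Lambda_c(f)\geq s>(k-2)/2$. It remains to show, for any $k\geq1$ and any $\xi\in\partial N$, that $\Lambda_c(f)$ contains a point other than $\xi$.

Start the process at any $x\in\Sigma$, and normalize $b_\xi$ to vanish at $f_N(x)$. By \eqref{exp}, $e^{b_\xi(Y_t)-(k-\kappa)t}$ is a local submartingale. On $[0,1]$ it is dominated by $e^{\delta_0}$. So Lemma \ref{lemma_hit} gives
\[
\EE_x\bigl(e^{b_\xi(Y_1)};\ \delta_0\leq R\bigr)\geq e^{k-\kappa}-Ce^{-R}>e^{(k-\kappa)/2}
\]
for a large $R$ independent of $x$. Thus, within distance $R$ of any point of $f_N(\Sigma)$, there is another at which $b_\xi$ is larger by at least $(k-\kappa)/2$. Iterating, we find $y_j\in f_N(\Sigma)$ with $b_\xi(y_j)\to+\infty$ and
\[
\tfrac12(k-\kappa)|i-j|\leq d_N(y_i,y_j)\leq R|i-j|.
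\]
By the stability of quasi-geodesics \cite[Chapter III.H]{BrH}, the $y_j$ stay at bounded distance from a ray. Its endpoint lies in $\Lambda_c(f)$, and it differs from $\xi$ because $b_\xi(y_j)\to+\infty$.

(b) Let $\kappa_\alpha=2\sqrt{(\alpha+1)(k-1-\alpha)}<k$, so that $s(\kappa_\alpha)=\alpha$. If $m\sup|\bH|<\kappa_\alpha$, Proposition \ref{prop_dim}(i) gives $\dim_H\Lambda_c(f)>\alpha$. If $m\sup|\bH|=\kappa_\alpha$, it gives $\mathcal H^\alpha(\Lambda_c(f))>0$.

(c) Suppose that $\alpha\notin\ZZ$. The constant in Proposition \ref{prop_dim}(iii) is locally uniform in $\kappa$. So there is $\kappa\in(\kappa_\alpha,k)$, depending only on $m,\ell,\alpha,B$, with $s(\kappa)+c\,\dist(s(\kappa),\ZZ)^{10}>\alpha$. Then $\dim_H\Lambda_c(f)\leq\alpha$ forces $m\sup|\bH|>\kappa$.

Suppose now that $a=\alpha+1$ is an integer, so that $k/2<a\leq k$. Let $\Sigma_0\subset\mathbb H^{k+1}$ be the set of points at distance $R$ from a totally geodesic $\mathbb H^a$, where $\tanh^2R=(k-a)/a$. For $a=k$ this is a totally geodesic hypersurface. For $a<k$ it is a tube, whose principal curvatures have sum
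\[
a\tanh R+(k-a)\coth R=2\sqrt{a(k-a)}=\kappa_\alpha.
\]
In both cases $\Sigma_0$ is homogeneous, hence stochastically complete, and its conical limit set is an $\alpha$-sphere. Thus $\Sigma_0\times\mathbb R^\ell$ gives equality in \eqref{main}.
\end{proof}

Below we use the Khas'minskii test, see \cite{PRS-Memoirs}: a manifold is stochastically complete if it carries a positive $C^2$ exhaustion function $\varphi$ with $\Delta\varphi\leq C\varphi$.

\begin{proof}[Proof of Theorem~\ref{th_char}]
If $m\sup|\bH|<k$, Proposition \ref{prop_dim}(ii) provides an Ahlfors regular subset of $\Lambda_c(f)$ of dimension greater than $(k-2)/2$. This proves (ii)$\Rightarrow$(i) in the stated generality.

Conversely, let $F\subset E$ be Ahlfors $\alpha$-regular with measure $\mu$, where $\alpha>(k-2)/2$. We construct a properly embedded hypersurface $\Sigma_0\subset\mathbb H^{k+1}$ with $\sup|\bH|<1$ and limit set contained in $F$. It is stochastically complete by the Khas'minskii test with $\varphi=\cosh r$, so $\Sigma_0\times\mathbb R^\ell$ violates (i). If $F$ is the whole sphere, a totally geodesic hypersurface will do. Assume that it is not. In this proof constants depend on $F$, $\mu$, $\alpha$ and $k$.

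We work in the Poincar\'e ball, where $e^{-b_\xi(y)}=(1-|y|^2)/|y-\xi|^2$. Let $u=\int e^{-\alpha b_\xi}\,d\mu$, and define $\mu_y,V,v_\xi,Q$ as in \eqref{VQ}, with $\alpha$ in place of $s$. Given $y$, let $\xi_0\in F$ be a nearest point in the Euclidean distance. Put
\[
\delta=|y-\xi_0|,\qquad\theta=(1-|y|^2)/\delta.
\]
For $\xi\in F$ we have $|y-\xi|\asymp\delta+|\xi-\xi_0|$. Summing over dyadic annuli about $\xi_0$ gives $\int|y-\xi|^{-2\alpha}d\mu\asymp\delta^{-\alpha}$, that is,
\begin{equation}\label{utheta}
u(y)\asymp\theta^\alpha.
\end{equation}
For $\xi,\xi'\in F$ the hyperbolic norm of $n_\xi-n_{\xi'}$ at $y$ is
\begin{equation}\label{nn}
|n_\xi-n_{\xi'}|=\frac{(1-|y|^2)\,|\xi-\xi'|}{|y-\xi|\,|y-\xi'|}\leq2\theta.
\end{equation}
Indeed, the identity is clear at $y=0$, and both of its sides are M\"obius invariant.

On the set $F'=\{\xi\in F:|\xi-\xi_0|\leq\delta\}$ we have $|y-\xi|\leq2\delta$ and $\mu_y\geq c\delta^{-\alpha}\mu$. By regularity, for a small constant $c'$ the pairs in $F'\times F'$ with $|\xi-\xi'|\geq c'\delta$ have $\mu\otimes\mu$-measure at least $c\delta^{2\alpha}$. Together with \eqref{nn}, this shows that
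\[
\sigma:=\tr Q=1-|V|^2=\frac12\iint|n_\xi-n_{\xi'}|^2\,d\mu_y\,d\mu_y\asymp\theta^2.
\]
Also $\langle v_\xi,V\rangle=\sigma-\frac12\int|n_\xi-n_{\xi'}|^2\,d\mu_y(\xi')=O(\theta^2)$, and hence $\langle QV,V\rangle=O(\theta^4)$.

The function $-\alpha^{-1}\log u$ has gradient $V$ and Hessian $g_N-V\otimes V-(\alpha+1)Q$. Where $\theta$ is small, its level sets are therefore smooth, with mean curvature
\[
\frac{k-(\alpha+1)\bigl(\sigma-\langle QV,V\rangle/|V|^2\bigr)}{k\sqrt{1-\sigma}}
=1-\Bigl(\frac{\alpha+1}k-\frac12\Bigr)\sigma+O(\theta^4).
\]
The coefficient in parentheses is positive because $\alpha>(k-2)/2$.

Since $u(0)=1$ and $u$ tends to zero at ideal points outside $F$, the level set $\{u=\epsilon\}$ is nonempty for $0<\epsilon<1$. On it $\theta\asymp\epsilon^{1/\alpha}$, by \eqref{utheta}. For small $\epsilon$, a component $\Sigma_0$ of this set is thus a properly embedded hypersurface with $|\bH|\leq1-c\epsilon^{2/\alpha}$. Along $\Sigma_0$, the condition $|y|\to1$ forces $\delta\to0$, so the limit set lies in $F$.
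\end{proof}

\begin{rem}
The sphere $\partial\mathbb H^{k+1}$ contains Ahlfors regular Cantor sets of every dimension in $(0,k)$. So Theorem \ref{th_main}(a) fails if $(k-2)/2$ is replaced by any larger number, even for properly embedded hypersurfaces and with $\Lambda(f)$ in place of $\Lambda_c(f)$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th_union}]
Suppose that \eqref{main} fails, and let $\kappa=m\sup|\bH|$. Then $\kappa<k$ and $s(\kappa)>\alpha$. Fix $p\in(\alpha,s)$, so that $p\lambda(p)>0$. The hypothesis does not depend on $o$, so we may take $o=f_N(x)$. Write $\mathcal B_i=\{b_{\xi_i}\leq-t_i\}$ with $b_{\xi_i}(o)=0$. Only finitely many of these horoballs contain $o$, and $t_i=\dist(o,\mathcal B_i)$ for the others. Hence $\sum e^{-pt_i}<\infty$. Since $Y_t$ always lies in some $\mathcal B_i$, the first inequality in \eqref{super} gives
\[
1\leq\sum_i\PP_x(Y_t\in\mathcal B_i)\leq e^{-p\lambda(p)t}\sum_ie^{-pt_i}.
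\]
This is impossible for large $t$.
\end{proof}

\begin{rem}
Theorem \ref{th_main} is false without a lower curvature bound. Let $m\geq2$ and $\ell=0$. For $\rho\geq0$ put $v=1+\rho^2$ and $J=1+(v-1)/v^3$, and define $q$ by
\[
(m-1)q=mv^2+\frac{2-3/v}{J}.
\]
Then $q=1$ at $\rho=0$, and
\[
(m-1)\frac{dq}{dv}=2mv+\frac3{v^2J}+\frac{(2v-3)^2}{v^5J^2}>0.
\]
The function $\psi(\rho)=\rho\exp\int_0^\rho(q(\tau)-1)\tau^{-1}d\tau$ extends to a smooth odd function with $\psi'(0)=1$. It satisfies $\psi'/\psi=q/\rho$ and $\psi''/\psi=(\rho q'+q^2-q)/\rho^2\geq0$. So $g_P=d\rho^2+\psi^2g_{\mathbb S^{m-1}}$ is a Cartan-Hadamard metric on $P=\mathbb R^m$. By the curvature formula for warped products, $N=\mathbb R\times P$ with the metric
\[
dt^2+e^{2t}g_P=z^{-2}(dz^2+g_P),\qquad z=e^{-t},
\]
is a Cartan-Hadamard manifold with $\Sec_N\leq-1$.

A radial graph $z=z(\rho)$ has area density $z^{-m}\psi^{m-1}\sqrt{1+z'^2}$. It is therefore minimal when
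\[
\frac{z''}{1+z'^2}+(m-1)\frac{\psi'}{\psi}z'+\frac mz=0.
\]
The function $z=v^{-1/2}$ solves this equation, because $z'=-\rho z^3$, $z''=(2-3/v)z^3$ and $1+z'^2=J$. Its graph $\Sigma$ is a properly embedded minimal hypersurface. On $\Sigma$ the function $1+t$ is a positive exhaustion with $\Delta t=m-|\nabla t|^2\leq m$, so $\Sigma$ is stochastically complete.

Over each geodesic through the pole of $P$ lies a totally geodesic upper half-plane of $N$. It meets $\Sigma$ in the curve $z=(1+\rho^2)^{-1/2}$, which tends to the endpoint $z=+\infty$ of the vertical line over the pole. By rotational symmetry the convergence is uniform over these half-planes. Hence the limit set of $\Sigma$ is a single point, although $\bH=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABD} L. J. Al\'ias, G. P. Bessa, M. Dajczer, \emph{The mean curvature of cylindrically bounded submanifolds}, Math. Ann. 345 (2009), 367--376.

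\bibitem{An} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982), 477--494.

\bibitem{BH} Y. Benoist, D. Hulin, \emph{Harmonic measures on negatively curved manifolds}, Ann. Inst. Fourier 69 (2019), 2951--2971.

\bibitem{BLM} G. P. Bessa, J. H. de Lira, A. A. Medeiros, \emph{Comparison principle, stochastic completeness and half-space theorems}, arXiv:1307.2658.

\bibitem{BLPS} G. P. Bessa, J. H. de Lira, S. Pigola, A. G. Setti, \emph{Curvature estimates for submanifolds immersed into horoballs and horocylinders}, arXiv:1308.5926.

\bibitem{BCG} G. Besson, G. Courtois, S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{BJ} C. J. Bishop, P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem{BK} L. P. Bonorino, P. K. Klaser, \emph{Bounded $\lambda$-harmonic functions in domains of $\mathbb H^n$ with asymptotic boundary with fractional dimension}, arXiv:1512.01399.

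\bibitem{BrH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CGT} M. do Carmo, J. de M. Gomes, G. Thorbergsson, \emph{The influence of the boundary behaviour on hypersurfaces with constant mean curvature in $H^{n+1}$}, Comment. Math. Helv. 61 (1986), 429--441.

\bibitem{CEM} M. P. Cavalcante, J. M. Espinar, D. A. Mar\'in, \emph{On the Dirichlet boundary value problem on Cartan-Hadamard manifolds}, arXiv:2601.09930.

\bibitem{CMW} C. Connell, D. B. McReynolds, S. Wang, \emph{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem{FL} M. Fr\c{a}czyk, B. Lowe, \emph{Minimal submanifolds and waists of locally symmetric spaces}, arXiv:2412.01510.

\bibitem{HH} E. Heintze, H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977), 481--491.

\bibitem{JX} L. Jorge, F. Xavier, \emph{An inequality between the exterior diameter and the mean curvature of bounded immersions}, Math. Z. 178 (1981), 77--82.

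\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem{KL} Y. Kifer, F. Ledrappier, \emph{Hausdorff dimension of harmonic measures on negatively curved manifolds}, Trans. Amer. Math. Soc. 318 (1990), 685--704.

\bibitem{Na} S. Nayatani, \emph{Patterson-Sullivan measure and conformally flat metrics}, Math. Z. 225 (1997), 115--131.

\bibitem{NS} B. Nica, J. \v{S}pakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. 10 (2016), 951--964.

\bibitem{PRS-PAMS} S. Pigola, M. Rigoli, A. G. Setti, \emph{A remark on the maximum principle and stochastic completeness}, Proc. Amer. Math. Soc. 131 (2003), 1283--1288.

\bibitem{PRS-Memoirs} S. Pigola, M. Rigoli, A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. 174 (2005), no. 822.

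\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

\bibitem{Su} D. Sullivan, \emph{The Dirichlet problem at infinity for a negatively curved manifold}, J. Differential Geom. 18 (1983), 723--732.

\end{thebibliography}

\end{document}
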